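\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\st}{\mathrm{St}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}

\begin{document}
\title{On Koopman representations of weakly branch groups: a short proof of the Dudko--Grigorchuk theorem in its corrected form.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

A group of automorphisms of a rooted tree acts on the boundary of the tree, and each quasi-invariant measure on the boundary yields a unitary representation, called the Koopman representation. Counting measures on orbits give the quasi-regular representations $\rho_x$. In this paper we consider the representations coming from Bernoulli measures.

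Let $T$ be the $d$-regular rooted tree, $d\geqslant 2$, with boundary $X=\{1,\ldots,d\}^{\mathbb N}$. Write $\mathcal P$ for the set of probability vectors $p=(p_1,\ldots,p_d)$ with positive entries, and $\mathcal P^*$ for the subset where the entries are pairwise distinct. The measure $\mu_p=p^{\otimes\mathbb N}$ is quasi-invariant under any subexponentially bounded group $G<\aut(T)$ (see Section \ref{SecPrel} for definitions). Let $\kappa_p$ be its Koopman representation. The main theorem of Dudko and Grigorchuk (\cite{DG}, Theorem 3) makes three assertions about such a group when it is countable and weakly branch: the representations $\kappa_p$, $p\in\mathcal P^*$, are irreducible, they are inequivalent to all $\rho_x$, and they are inequivalent to each other.

\emph{The first assertion is false in this generality.} It rests on the claim that $\mu_p$ is ergodic (\cite{DG}, Proposition 3). Danilenko and Dudko found a flaw in the proof of this claim and gave a weakly branch counterexample (see \cite{DD}, Introduction and Example 4.6). Since ergodicity is necessary for irreducibility, the most one can prove is that it is also sufficient. We give a short proof of this, and of the other two assertions under their original hypotheses. Two representations are called \emph{disjoint} if no nonzero bounded operator intertwines them.

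\begin{Th}\label{ThMain} Suppose that $G<\aut(T)$ is countable, weakly branch and subexponentially bounded, and let $p\in\mathcal P^*$. Then:
\begin{itemize}
\item[$1)$] the commutant of $\kappa_p(G)$ consists of the multiplications by $G$-invariant functions from $L^\infty(X,\mu_p)$; in particular, $\kappa_p$ is irreducible if and only if $\mu_p$ is ergodic;
\item[$2)$] $\kappa_p$ is disjoint from $\rho_x$ for every $x\in X$;
\item[$3)$] $\kappa_p$ is disjoint from $\kappa_q$ for every $q\in\mathcal P\setminus\{p\}$.
\end{itemize}
\end{Th}

We take from \cite{DG} the plan of showing that a vector fixed by the rigid stabilizer of a vertex vanishes below that vertex. Subgroups with small supports were used for similar purposes earlier, for diffeomorphism groups in \cite{VGG} and for Thompson's groups in \cite{Ga}. In \cite{DG} this step carries the whole difficulty. It uses a combinatorial lemma on permutation groups, a construction of elements with almost full support, an induction producing elements that change many letters of most sequences, and an exponential bound for their matrix coefficients (Lemmas 2--4, Propositions 4 and 5, and Corollary 3 there). Dudko's later proof through measure contracting actions \cite{Du} uses the same elements and the same bound. The main result of \cite{DD} has a different scope: it concerns branch groups and product measures chosen to suit the group.

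Our proof needs none of these constructions. A fixed vector gives a finite invariant measure. On infinitely many levels, invariance forces every vertex of the subtree to have two children of equal mass. But a measure absolutely continuous with respect to $\mu_p$ divides the mass of a typical deep vertex almost in the proportions $p_1,\ldots,p_d$, and these are distinct. So the measure is zero. All three parts of Theorem \ref{ThMain} then follow from one identity for intertwining operators, without the bicommutant theorem and without any separate study of $\rho_x$. The proof occupies Section \ref{SecMain}. It also settles the extension to vectors $p$ with repeated entries that was suggested in \cite{DG} (see Remark \ref{RemRep}).

Section \ref{SecErg} is not needed for Theorem \ref{ThMain}. It lets the reader check that the correction is unavoidable, and it recovers the original statement for two standard classes of groups.

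\begin{Th}\label{ThErg} $1)$ For every $d\geqslant2$ there is a countable weakly branch group of finitary automorphisms of $T$ such that $\kappa_p$ is reducible for all $p\in\mathcal P^*$.\\
$2)$ Let $G$ be as in Theorem \ref{ThMain}. If $G$ is self-replicating, or is self-similar and finitely generated, then $\kappa_p$ is irreducible for all $p\in\mathcal P^*$.
\end{Th}
\noindent As said above, the failure exhibited in part $1)$ was discovered in \cite{DD}. Part $2)$ covers, for instance, the first Grigorchuk group, the Gupta--Sidki groups and the Basilica group.

\section{Preliminaries.}\label{SecPrel}
This section fixes the notation and checks that $\kappa_p$ is well defined.

\subsection{Weakly branch groups.}
The vertices of $T$ are the finite words over $\{1,\ldots,d\}$. The level $V_n$ consists of the words of length $n$, and the children of $w$ are $w1,\ldots,wd$. Denote by $T_v$ the set of vertices beginning with $v$, and by $X_v$ the cylinder of infinite sequences beginning with $v$. For $G<\aut(T)$ let $\st_G(v)$ be the stabilizer of $v$. The \emph{rigid stabilizer} $\rist_v(G)$ consists of the elements of $G$ that fix every vertex outside $T_v$, and hence also $v$ and every point of $X\setminus X_v$. Notice that $\st_G(v)$ normalizes $\rist_v(G)$.

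\begin{Def} A group $G<\aut(T)$ is \emph{level transitive} if each $V_n$ is a single orbit. It is \emph{weakly branch} if, in addition, $\rist_v(G)\neq\{\id\}$ for all $v$.
\end{Def}

The restriction $g_v\in\aut(T)$ of an automorphism $g$ is defined by $g(vy)=g(v)g_v(y)$. Put $k_n(g)=|\{v\in V_n:g_v\neq\id\}|$.

\begin{Def} An automorphism $g$ is \emph{finitary} if $k_n(g)=0$ for large $n$. A group $G$ is \emph{subexponentially bounded} if $k_n(g)\gamma^n\to0$ for all $g\in G$ and $0<\gamma<1$. It is \emph{self-similar} if $g_v\in G$ for all $g\in G$ and all $v$. It is \emph{self-replicating} if it is self-similar and $\{g_v:g\in\st_G(v)\}=G$ for all $v$.
\end{Def}

\subsection{Koopman and quasi-regular representations.}
Let $m$ be a $\sigma$-finite Borel measure on $X$, quasi-invariant under a countable group $G<\aut(T)$. Its Koopman representation acts in $L^2(X,m)$ by
$$(\kappa^m(g)\eta)(x)=\sqrt{\frac{\dd g_*m}{\dd m}(x)}\;\eta(g^{-1}x).$$
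Taking $m=\mu_p$ gives $\kappa_p$, and taking the counting measure on $Gx$ gives $\rho_x$. For a Borel set $A$ a change of variables shows that
\begin{equation}\label{EqChange}
\int_{gA}|\kappa^m(g)\eta|^2\,\dd m=\int_A|\eta|^2\,\dd m.
\end{equation}
In each of the spaces $L^2(X,m)$ we write $P_A$ for multiplication by the indicator function $1_A$.

Let us recall why $\mu_p$, $p\in\mathcal P$, is quasi-invariant under a subexponentially bounded group $G$ (the argument is that of \cite{DG}, Proposition 2). For $g\in G$ the cylinders $X_v$ with $v\in V_n$ and $g_v\neq\id$ have total measure at most $k_n(g)(\max_i p_i)^n$, which tends to zero. So, up to a null set, $X$ is covered by countably many cylinders on which $g$ has the form $vy\mapsto g(v)y$. Such a map multiplies $\mu_p$ by a positive constant. Therefore $g^{-1}A$ is null whenever $A$ is null, for every $g\in G$.

\section{Irreducibility and disjointness.}\label{SecMain}
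Throughout this section $G$ and $p$ are as in Theorem \ref{ThMain}. Set
$$\delta=\min_{i\neq j}|p_i-p_j|>0.$$

\begin{Lm}\label{LmLevels} For each vertex $v$ there are arbitrarily large $n$ with the following property: for every $w\in V_n\cap T_v$ some element of $\rist_v(G)$ sends a child of $w$ to a different child of $w$.
\end{Lm}
\begin{proof} Take any $u\in T_v$ and a nontrivial $g\in\rist_u(G)\subset\rist_v(G)$. Let $w_0$ be the parent of a vertex of least level moved by $g$. Then $g$ fixes $w_0$ and permutes its children nontrivially. Since $w_0\in T_u$, its level $n$ can be made arbitrarily large by the choice of $u$.

Given $w\in V_n\cap T_v$, choose $h\in G$ with $hw_0=w$. Both words begin with $v$, so $hv=v$ and $hgh^{-1}\in\rist_v(G)$. This element fixes $w$ and permutes its children nontrivially.
\end{proof}

\begin{Lm}\label{LmFixed} If $\eta\in L^2(X,\mu_p)$ is fixed by $\kappa_p(\rist_v(G))$, then $\eta=0$ almost everywhere on $X_v$.
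\end{Lm}
\begin{proof} Put $f=|\eta|^2$. By \eqref{EqChange}, the finite measure $\nu=f\mu_p$ is invariant under $\rist_v(G)$. Let $f_n$ be the function equal to $\nu(X_w)/\mu_p(X_w)$ on $X_w$ for each $w\in V_n$. Then $\|f-f_n\|_1\to0$, because the averaging maps $f\mapsto f_n$ are contractions of $L^1(X,\mu_p)$ that eventually fix each locally constant function. For $w\in V_n$ and any letter $i$ we have
\begin{equation}\label{EqSplit}
\nu(X_{wi})-p_i\,\nu(X_w)=\int_{X_{wi}}(f-f_n)\,\dd\mu_p.
\end{equation}
Let $n$ be a large level given by Lemma \ref{LmLevels}. For each $w\in V_n\cap T_v$ there are letters $i\neq j$ with $\nu(X_{wi})=\nu(X_{wj})$. Subtracting the identities \eqref{EqSplit} for $i$ and $j$ gives
$$\delta\,\nu(X_w)\leqslant|p_i-p_j|\,\nu(X_w)\leqslant\int_{X_w}|f-f_n|\,\dd\mu_p.$$
Summing over $w$ we get $\delta\,\nu(X_v)\leqslant\|f-f_n\|_1$. As $n$ can be arbitrarily large, $\nu(X_v)=0$.
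\end{proof}

\begin{Prop}\label{PropLocal} Let $m$ be a $\sigma$-finite quasi-invariant Borel measure on $X$, and let $U:L^2(X,m)\to L^2(X,\mu_p)$ be a bounded operator intertwining $\kappa^m$ with $\kappa_p$. Then $UP_A=P_AU$ for every Borel set $A$.
\end{Prop}
\begin{proof} A function $\xi\in L^2(X,m)$ vanishing on $X_v$ is fixed by $\rist_v(G)$, since this group acts identically outside $X_v$. Then $U\xi$ is fixed too, and by Lemma \ref{LmFixed} it vanishes on $X_v$. Thus $P_{X_v}UP_{X_w}=0$ for all distinct $v,w\in V_n$. Since $\sum_{w\in V_n}P_{X_w}=\id$, it follows that
$$UP_{X_v}=P_{X_v}UP_{X_v}=P_{X_v}U.$$
The sets $A$ with $UP_A=P_AU$ are closed under complements, finite intersections and increasing countable unions. So they form a $\sigma$-algebra containing all cylinders.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ThMain}}]
$1)$ Let $U$ commute with $\kappa_p(G)$ and put $\varphi=U1_X$. By Proposition \ref{PropLocal}, $U1_A=\varphi1_A$ for all Borel $A$. Hence $\int_A|\varphi|^2\dd\mu_p\leqslant\|U\|^2\mu_p(A)$, so $\varphi$ is essentially bounded. As simple functions are dense, $U$ is the operator $M_\varphi$ of multiplication by $\varphi$. The identity
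$$\kappa_p(g)M_\varphi\kappa_p(g)^{-1}=M_{\varphi\circ g^{-1}}$$
shows that a multiplication operator commutes with $\kappa_p(G)$ exactly when its function is $G$-invariant. So the commutant is scalar if and only if $\mu_p$ is ergodic, and Schur's Lemma gives the last claim.

$2)$ and $3)$ In the first case let $A=Gx$ and let $m$ be the counting measure on $A$. In the second let $m=\mu_q$ and let $A$ be the set of sequences in which each letter $i$ has frequency $q_i$. In both cases $m(X\setminus A)=0$ and $\mu_p(A)=0$: in the first because $\mu_p$ has no atoms, in the second by the strong law of large numbers. By Proposition \ref{PropLocal}, any operator $U$ intertwining $\kappa^m$ with $\kappa_p$ satisfies $U=UP_A=P_AU=0$.
\end{proof}

\begin{Rem}\label{RemRep} For $p\in\mathcal P$ let $r(p)$ be the greatest common divisor of the multiplicities of the values occurring in $p$. \emph{Theorem \ref{ThMain} holds whenever $r(p)=1$}, and so for every non-uniform $p$ if $d$ is prime. Indeed, let $w$ be as in Lemma \ref{LmLevels}. The group $\st_G(w)$ is transitive on the children of $w$, so the orbits of its normal subgroup $\rist_v(G)\cap\st_G(w)$ on them have a common size $s$. By the lemma $s>1$. If $p$ were constant on each orbit, $s$ would divide $r(p)$. Hence in Lemma \ref{LmFixed} we can choose $i,j$ with $p_i\neq p_j$ and take for $\delta$ the least nonzero value of $|p_i-p_j|$. Nothing else changes.

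If $r=r(p)>1$, part $1)$ fails for some $G$. Identify the alphabet with $\mathbb Z/(d/r)\mathbb Z\times\mathbb Z/r\mathbb Z$ so that $p$ depends only on the first coordinate, and let $\pi(x)$ be the sequence of first coordinates of $x$. Let $G$ be the group of finitary $g$ for which $\pi(gx)$ depends only on $\pi(x)$. It contains all finitely supported translations, so it is level transitive, and it is ergodic by Kolmogorov's zero-one law. Adding $(0,1)$ to the letter following the prefix $v$ gives a nontrivial element of $\rist_v(G)$. All Radon--Nikodym derivatives are functions of $\pi(x)$. So the functions of $\pi(x)$ form a nonzero proper closed invariant subspace for $\kappa_p$.
\end{Rem}

\section{Ergodicity of Bernoulli measures.}\label{SecErg}
We now turn to Theorem \ref{ThErg}, starting with the counterexample.

\begin{Prop}\label{PropNonErg} For every $d\geqslant 2$ there is a countable weakly branch group of finitary automorphisms for which none of the measures $\mu_p$, $p\in\mathcal P^*$, is ergodic.
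\end{Prop}
\begin{proof} Identify the alphabet with $\mathbb Z/d\mathbb Z$. For a nonempty word $z$ let $\chi(z)$ be its most frequent letter, with ties decided by earliest occurrence in $z$. If $z+c$ denotes the word obtained by adding $c$ to every letter of $z$, then $\chi(z+c)=\chi(z)+c$. Cut each $x\in X$ into consecutive blocks $x^1,x^2,\ldots$, where $x^k$ has length $k$. Let $G$ be the set of finitary automorphisms $g$ such that
$$\sum_{k\geqslant1}\big(\chi((gx)^k)-\chi(x^k)\big)=0\ \text{ in }\mathbb Z/d\mathbb Z\ \text{ for all }x\in X.$$
Only finitely many terms are nonzero, and $G$ is a countable group.

Let $n=1+2+\cdots+k$ and let $\theta$ be any automorphism of the finite tree $V_0\cup\cdots\cup V_n$. For $u\in V_n$, $z\in V_{k+1}$ and $y\in X$ put
$$\hat\theta(uzy)=\theta(u)\,(z+c(u))\,y,\qquad c(u)=\sum_{j=1}^k\big(\chi(u^j)-\chi(\theta(u)^j)\big).$$
Then $\hat\theta$ belongs to $G$ and extends $\theta$, so $G$ is level transitive. If $\theta(u)=u$, then $c(u)=0$. Hence a nontrivial $\theta$ moving only vertices of $T_v$ gives a nontrivial element of $\rist_v(G)$. Thus $G$ is weakly branch.

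Fix $p\in\mathcal P^*$, let $a$ be its most probable letter, and let $\delta$ be as in Section \ref{SecMain}. By Hoeffding's inequality \cite{Ho}, a sum of $k$ independent variables with values in $[-1,1]$ and means at least $\delta$ is nonpositive with probability at most $e^{-k\delta^2/2}$. Comparing the number of occurrences of $a$ in $x^k$ with that of each other letter, we get
$$\mu_p\{x:\chi(x^k)\neq a\}\leqslant(d-1)e^{-k\delta^2/2}.$$
By the Borel--Cantelli lemma, the sum
$$F(x)=\sum_{k\geqslant1}\big(\chi(x^k)-a\big)\in\mathbb Z/d\mathbb Z$$
has finitely many nonzero terms for almost every $x$. The function $F$ is $G$-invariant by the definition of $G$. Adding $1$ to the first letter of $x$ preserves the class of $\mu_p$ and adds $1$ to $F$. So $F$ is not constant almost everywhere.
\end{proof}

The first case of the next statement is the usual zero-one law argument (compare \cite{DD}, Example 3.4).

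\begin{Prop}\label{PropErg} Let $G$ be countable, level transitive and subexponentially bounded. If $G$ is $a)$ self-replicating, or $b)$ self-similar and finitely generated, then $\mu_p$ is ergodic for every $p\in\mathcal P$.
\end{Prop}
\begin{proof} Let $A\subset X$ be a $G$-invariant Borel set.

$a)$ Given $v,w\in V_n$, choose $g\in G$ with $gv=w$ and $h\in\st_G(v)$ with $h_v=g_v$. Then $gh^{-1}(vy)=wy$ for all $y\in X$. So $A$ is a tail event, and $\mu_p(A)\in\{0,1\}$.

$b)$ Let $S$ be a finite generating set and $K_N=\sum_{s\in S}k_N(s)$. Then $\log(K_N+1)=o(N)$. The graph on $V_N$ with an edge joining $v$ to $sv$ for each $(s,v)\in S\times V_N$ is connected. Deleting the $K_N$ edges with $s_v\neq\id$ leaves at most $K_N+1$ components. If $v$ and $w$ lie in one component, then $vy$ and $wy$ lie in one $G$-orbit for every $y\in X$. Hence, for each $y$, the set $\{vy:v\in V_N\}$ meets at most $K_N+1$ orbits.

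Let $\sigma$ be the shift on $X$. By self-similarity it maps each orbit into an orbit, so all the sets $\sigma^{-j}A$ are $G$-invariant. Let $C$ be a set depending only on the first $l\geqslant1$ letters, and let $N=nl$. For $x$ distributed according to $\mu_p$ consider the random vectors
$$\alpha=\big(1_A(\sigma^{jl}x)\big)_{j=0}^{n-1},\qquad\beta=\big(1_C(\sigma^{jl}x)\big)_{j=0}^{n-1}$$
in $(\mathbb Z/2\mathbb Z)^n$. The vector $\alpha$ is constant on orbits, so for given $\sigma^Nx$ it takes at most $K_N+1$ values. The coordinates of $\beta$ and the sequence $\sigma^Nx$ are jointly independent. Each coordinate of $\beta-\alpha$ is nonzero with probability $\mu_p(A\triangle C)$. Write $H$ for Shannon entropy and $\phi(t)=-t\log t-(1-t)\log(1-t)$. Then
\begin{align*}
n\,\phi(\mu_p(C))=H(\beta\mid\sigma^Nx)&\leqslant H(\alpha\mid\sigma^Nx)+H(\beta-\alpha)\\
&\leqslant\log(K_N+1)+n\,\phi(\mu_p(A\triangle C)).
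\end{align*}
Dividing by $n$ and letting $n\to\infty$ gives $\phi(\mu_p(C))\leqslant\phi(\mu_p(A\triangle C))$. We can choose $C$ with $\mu_p(A\triangle C)$ arbitrarily small. Therefore $\phi(\mu_p(A))=0$, that is, $\mu_p(A)\in\{0,1\}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ThErg}}] Groups of finitary automorphisms are subexponentially bounded. Both parts now follow from Theorem \ref{ThMain}, part $1)$, combined with Propositions \ref{PropNonErg} and \ref{PropErg} respectively.
\end{proof}

\end{document}
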